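# Cryptanalyzing a modulated chaotic encryption scheme with aperiodic, random or arbitrary modulating signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu and Wang proposed to protect chaotic switching by multiplying a Lorenz signal by a secret sinusoid. The published attacks detect the periodic factor and remove it, which leaves aperiodic or random factors as a possible remedy. This paper proves that such factors do not protect the key. The attack averages products of the ciphertext absolute value just after its zeros, and obtains all three Lorenz parameters from closed formulas. For a mixing one-time pad of unknown law, $K$ zeros give the key with error $O(K^{-1/2+\eta})$, for any $\eta>0$, under a nondegeneracy condition on the orbit. Near the classical Lorenz parameters, a transmitter sending a constant symbol reveals its key at the same rate for every measurable modulation whose modulus is bounded above and away from zero.

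## 1 Introduction

The synchronization of chaotic systems [1] led to many proposals for secure communication. One of them is chaotic switching [2], in which the plaintext selects one of two values of a transmitter parameter. Pérez and Cerdeira [3] decoded it with a return map. To defeat that attack, Bu and Wang [4] modulated the output of the Lorenz system

$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=rx_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-bx_3. \tag{1}$$

The parameters are positive, and the plaintext switches $b$ between $b_0$ and $b_1>b_0$. The ciphertext is

$$s(t)=g(t)\,w(t),\qquad w=x_1x_3, \tag{2}$$

with $g(t)=A\cos(\omega t+\varphi_0)$. Here $g$ denotes the external factor alone, and "key" will mean $(\sigma,r,b_0,b_1)$.

Álvarez, Montoya, Romera and Pastor [5] broke this scheme with the ciphertext absolute value. Its envelope shows the plaintext, and its spectrum shows $\omega$, after which the sinusoid can be divided out. Chee, Xu and Bishop [6] and Wu, Hu and Zhang [7] exploited the regular zeros of $g$, and the latter proposed the repair $g=A(\cos(\omega t+\varphi_0)+M)$ with $M>1$. Li, Álvarez and Chen [8] broke the repair and noted that their method applies to other periodic signals. They concluded that an aperiodic or chaotic modulation would be needed, and they observed that the receiver synchronizes even when $g$ is positive noise.

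These attacks are supported by simulation. They cancel $g$ only when it is periodic, and they do not compute $\sigma$, $r$ or $b$. Short-time period methods [9,10] detect bits but do not give the key. The methods of [11–13] give Lorenz parameters from an unmodulated state variable. As far as we know, no published attack recovers the key from (2) when $g$ is aperiodic.

The present attack makes no attempt to estimate $g$. It uses the fact that $\ddot w/\dot w=-(\sigma+1+2b)$ at every zero of $x_1$, whatever the state, so that the carrier contains a built-in pilot. Three results follow.

1. The plaintext is recovered exactly if $g$ is differentiable and nonvanishing. For a mixing one-time pad it is recovered with error probability $O(1/K)$, where $K$ is the number of zeros in a bit (Theorem 1).
2. For such a pad, and also for the modulations of [4,7] with random frequency and phase, the key is recovered from a nondegenerate orbit in linear time with error $O(K^{-1/2+\eta})$. Known plaintext suffices, and none is needed if $g$ is differentiable (Theorem 2).
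3. If the transmitter runs on a mixing chaotic attractor, such as the classical one, $g$ need not be random, continuous or band-limited (Theorem 3).

The use of the absolute value comes from [5], and event-triggered averaging is classical [14]. Reading Lorenz parameters from local properties of the signal goes back to [11,12]. The separation of two factors through a logarithmic derivative is in the spirit of Kotlarski's lemma [15]. The attack is described in the next section.

## 2 Zero-triggered absolute value attack

The following assumptions are made throughout.

* The channel is noise-free and $|g|\le g_+$.
* The attacker can locate the zeros of $x_1$. This is automatic if $g$ never vanishes. For the cosine of [4], he discards the arithmetic progression of zeros found in [5–7].
* The trajectory satisfies $x_1\not\equiv0$ and $x_3>0$.

Some condition like the second is unavoidable: if $g$ is the signal $w$ of another transmitter, the two keys play symmetric roles. The third condition is mild, because $\zeta=x_3-x_1^2/(2\sigma)$ satisfies

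$$\dot\zeta+b\zeta=\Big(1-\frac b{2\sigma}\Big)x_1^2. \tag{3}$$

Hence $x_3>0$ whenever $b_1\le2\sigma$ and $\zeta(0)>0$, as in the example of [5].

Trajectories are bounded for every plaintext, since $x_1^2+x_2^2+(x_3-\sigma-r)^2$ decreases outside a fixed ball for both values of $b$. Implied constants may depend on this bound, on the key, on $\eta$ and on the constants in the hypotheses.

Eliminating $x_2$ from (1) shows that $v=e^{(\sigma+1)t/2}x_1$ satisfies

$$\ddot v=(\Delta-\sigma x_3)v,\qquad \Delta=\sigma(r-1)+\tfrac14(\sigma+1)^2. \tag{4}$$

The zeros $t_k$ of $x_1$ are therefore simple. By Sturm's comparison theorem they are separated by some $\delta_0>0$.

Fix $0<\rho_0<\min(1,\delta_0)$, and call $t_k$ *usable* if $b$ is constant on $[t_k,t_k+\rho_0]$. For a usable zero put

$$u_k(\tau)=|w(t_k+\tau)|/\tau,\qquad u_k(0)=|\dot w(t_k)|.$$

These functions are smooth on $[0,\rho_0]$, and each of their derivatives is bounded uniformly in $k$.

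**Lemma 1.** *Let $\kappa=b+(\sigma+1)/2$. At a usable zero put $P=\sigma x_3$, $Q=\sigma x_2^2/x_3$ and $E=\Delta-P$. The Taylor expansion*

$$u_k(\tau)=u_k(0)\,e^{-\kappa\tau}\sum_{j\ge0}U_j\tau^j$$

*has $U_0=1$, $U_1=0$, and*

$$U_2=\frac E6+\frac Q2,\qquad U_3=\frac{bP}{12}+\frac{(2b-\sigma-3)Q}{6},$$

$$U_4=\frac{E^2}{120}+\frac{EQ}4-\frac{P(b^2+Q)}{40}+\frac{(b-2)(b-\sigma-1)Q}{8}.$$

*Proof.* Write

$$x_1(t_k+\tau)=\dot x_1(t_k)e^{-(\sigma+1)\tau/2}V(\tau),\qquad x_3(t_k+\tau)=x_3(t_k)e^{-b\tau}W(\tau).$$

Using (4) and $x_2=x_1+\dot x_1/\sigma$ gives

$$V''=(\Delta-Pe^{-b\tau}W)V,\qquad W'=Qe^{(b-\sigma-1)\tau}\Big(VV'+\frac{\sigma-1}2V^2\Big),$$

with $V(0)=0$ and $V'(0)=W(0)=1$. Comparing coefficients yields

$$\frac V\tau=1+\frac E6\tau^2+\frac{bP}{12}\tau^3+\Big(\frac{E^2}{120}-\frac{P(b^2+Q)}{40}\Big)\tau^4+\cdots,$$

$$W=1+\frac Q2\tau^2+\frac{(2b-\sigma-3)Q}6\tau^3+Q\Big(\frac E6+\frac{(b-2)(b-\sigma-1)}8\Big)\tau^4+\cdots.$$

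The product of these series is $\sum U_j\tau^j$. ∎

Now take $K$ usable zeros with the same value of $b$. For $\boldsymbol\tau=(\tau_1,\dots,\tau_4)$ define

$$Z(\boldsymbol\tau)=\frac1K\sum_k\prod_{j=1}^4\frac{|s(t_k+\tau_j)|}{\tau_j},\qquad C(\boldsymbol\tau)=\frac1K\sum_k\prod_{j=1}^4u_k(\tau_j). \tag{5}$$

The attacker can compute $Z$, whereas $C$ is what he would obtain without modulation. Put $H_{\boldsymbol\tau}(t)=\prod_j|g(t+\tau_j)|$ and $\mathbf 1=(1,1,1,1)$.

A random modulation, independent of the key, plaintext and initial state, will be called *decorrelating* if there are possibly random numbers $G(\boldsymbol\tau)$, $\boldsymbol\tau\in[0,1]^4$, with the following properties. They are bounded below by a positive constant, they satisfy $G(\boldsymbol\tau+h\mathbf 1)=G(\boldsymbol\tau)$, and

$$\mathbb E\Big|\sum_kc_k\big(H_{\boldsymbol\tau}(t_k)-G(\boldsymbol\tau)\big)\Big|^2\le\Gamma\sum_kc_k^2 \tag{6}$$

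for a constant $\Gamma$, all real $c_k$ and all $\delta_0$-separated times $t_k$. The attacker knows neither $G$ nor the law of $g$. Conditioning on the trajectory and taking $c_k=K^{-1}\prod_ju_k(\tau_j)$ gives

$$\mathbb E\,|Z(\boldsymbol\tau)-G(\boldsymbol\tau)C(\boldsymbol\tau)|^2=O(1/K). \tag{7}$$

This class contains the following modulations. In each case Jensen's inequality gives the lower bound on $G$.

*Noise.* Let $g$ be bounded and stationary, with $\mathbb E\log|g(0)|>-\infty$ and an integrable strong mixing coefficient $\alpha(t)$. An example is independent uniform noise on $(0,1)$ held on a randomly shifted time grid. Take $G=\mathbb EH_{\boldsymbol\tau}(0)$. The covariance of $H_{\boldsymbol\tau}$ at lag $t>1$ is at most $4g_+^8\alpha(t-1)$ in modulus. The covariance matrix of the $H_{\boldsymbol\tau}(t_k)$ thus has bounded absolute row sums, which proves (6).

*Chaos.* Let $g$ be a positive Lipschitz observable of a smooth exponentially mixing flow, stationary on a compact invariant set. Then $H_{\boldsymbol\tau}$ is also a Lipschitz observable, and the same argument applies.

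*Periodic signals.* Let $g=g_0(\omega t+\varphi_0)$, where $g_0$ is Lipschitz and $2\pi$-periodic and $\log|g_0|$ is integrable. Let $\varphi_0$ be uniform, and let $\omega$ be independent of it with a bounded density on a bounded interval. Then

$$H_{\boldsymbol\tau}(t)=\sum_mh_me^{im(\omega t+\varphi_0)},\qquad h_m=O(1/|m|)\quad(m\ne0),$$

uniformly in $\omega$ and $\boldsymbol\tau$. Take $G=h_0$. After averaging over $\varphi_0$, the left side of (6) becomes

$$\sum_{m\ne0}\mathbb E\,|h_m|^2\Big|\sum_kc_ke^{im\omega t_k}\Big|^2.$$

The Montgomery–Vaughan inequality [16] states that $\int_J|\sum_kc_ke^{i\xi t_k}|^2d\xi\le(|J|+2\pi/\delta_0)\sum c_k^2$ for every interval $J$. With $\xi=m\omega$, it bounds the $m$-th term by $O(m^{-2})\sum c_k^2$, and (6) follows.

### 2.1 Direct plaintext recovery

Neither of the following decoders uses the key. The first is an elementary observation, needed later to sort the zeros by symbol. The second reads the pilot.

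**Theorem 1.**

*(a) Let $g$ be differentiable and nonzero at $t_*$. If $x_1(t_*)\neq0$, the right and left logarithmic derivatives of $s$ at $t_*$ differ by $b(t_*^-)-b(t_*^+)$. If $x_1(t_*)=0$, the same holds for $s(t)/(t-t_*)$.*

*(b) Let $g$ be decorrelating, and let a bit contain $K$ usable zeros with $C(0)\ge\lambda>0$. For small $h>0$, the estimate*

$$\hat\kappa=\frac1{4h}\log\frac{Z(h\mathbf 1)}{Z(2h\mathbf 1)}$$

*satisfies $\hat\kappa=\kappa+O(h)$ with probability $1-O(K^{-1}h^{-4})$.*

*Proof.* (a) By (4), $x_1$ is $C^2$ across a switching time. So $x_1$, or $x_1/(t-t_*)$ in the second case, is differentiable and nonzero at $t_*$. The only jump comes from $\dot x_3/x_3=x_1x_2/x_3-b$.

(b) By Lemma 1, $\partial_jC=-\kappa C$ when $\tau_j=0$. Since $C(0)\geq\lambda$ and the derivatives of $C$ are bounded,

$$\log C(h\mathbf 1)=\log C(0)-4\kappa h+O(h^2).$$

By (7) and Chebyshev's inequality, $Z=GC+O(h^2)$ at $h\mathbf 1$ and $2h\mathbf 1$ with the stated probability. The factor $G$ is the same at both points and cancels. ∎

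The two values of $\kappa$ differ by $b_1-b_0$. If $h$ is a sufficiently small fixed multiple of this difference, the estimates form two separate clusters. Each bit falls outside its own cluster with probability $O(1/K)$.

### 2.2 Modulating signal cancellation

The modulation enters $Z$ through the unknown function $G$. This function is constant in the direction $\mathbf 1$, so the attacker can find the derivative of $\log C$ in that direction. The pilot supplies the boundary condition needed to integrate it.

It is convenient to write

$$C(\boldsymbol\tau)=\int\prod_ju(\tau_j)\,d\nu,$$

where $\nu$ is a measure of bounded mass on usable zeros with a common $b$. In (5) it is the uniform distribution on $K$ zeros. Define the weighted average

$$\langle f\rangle=C(0)^{-1}\int u(0)^4f\,d\nu.$$

For a multi-index $\alpha$, put $m_\alpha=\langle U_{\alpha_1}U_{\alpha_2}U_{\alpha_3}U_{\alpha_4}\rangle$.

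**Lemma 2.** *Fix an integer $n>12$. Let $\varepsilon$ be small, $\rho=\varepsilon^{1/n}$, and $C(0)\ge\lambda>0$. Suppose that numbers $Z(\boldsymbol\tau)$ are given on the grid $\{\rho,2\rho,\dots,2n\rho\}^4$, and that on this grid*

$$Z=GC+O(\varepsilon),\qquad G(\boldsymbol\tau+h\mathbf 1)=G(\boldsymbol\tau)+O(\varepsilon),$$

*for some $G$ bounded below by a positive constant. Then $\kappa$ and all $m_\alpha$ with $|\alpha|\le12$ can be computed with error $O(\varepsilon^{1-12/n})$ in $O(1)$ arithmetic operations.*

*Proof.* On a fixed neighbourhood of $0$ in the positive orthant, $C\ge\lambda/2$ and $\log C$ has bounded derivatives. Put

$$F(\boldsymbol\tau,h)=\log C(\boldsymbol\tau+h\mathbf 1)-\log C(\boldsymbol\tau).$$

For $(\boldsymbol\tau,h)\in\{\rho,\dots,n\rho\}^5$, the hypotheses give

$$\log\frac{Z(\boldsymbol\tau+h\mathbf 1)}{Z(\boldsymbol\tau)}=F(\boldsymbol\tau,h)+O(\varepsilon).$$

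Interpolate the left side by the polynomial of degree less than $n$ in each of the five variables. On the grid, $F$ differs from its Taylor polynomial of total degree $n-1$ by $O(\rho^n)=O(\varepsilon)$. Interpolation reproduces that polynomial, and after rescaling by $\rho$ it is a fixed linear map. Hence each Taylor coefficient of $F$ of total degree $j\le12$ is obtained with error $O(\varepsilon\rho^{-j})=O(\varepsilon^{1-12/n})$.

Next define

$$L(\boldsymbol\tau)=\log\frac{C(\boldsymbol\tau)}{C(0)}+\kappa(\tau_1+\dots+\tau_4).$$

By Lemma 1, the Taylor series of $e^L$ is $\sum m_\alpha\boldsymbol\tau^\alpha$. The function $L$ is symmetric and $L(0)=0$. Since $U_1=0$, also $\partial_jL=0$ when $\tau_j=0$. With $D=\partial_1+\dots+\partial_4$,

$$\partial_hF(\boldsymbol\tau,0)=DL(\boldsymbol\tau)-4\kappa.$$

Setting $\boldsymbol\tau=0$ gives $\kappa$. The numbers $R_\alpha=\partial^\alpha DL(0)$ are then known for $|\alpha|\le11$.

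Write $L_\alpha=\partial^\alpha L(0)$, with $1\le|\alpha|\le12$. By symmetry it suffices to treat $\alpha_1\ge1$. If $\alpha_1=1$, then $L_\alpha=0$. If $\alpha_1\ge2$, then

$$L_\alpha=R_{\alpha-e_1}-\sum_{j=2}^4L_{\alpha-e_1+e_j},$$

where $e_j$ are the unit multi-indices. The terms in the sum have the same total order and a smaller, positive first index. Induction on $\alpha_1$ therefore gives every $L_\alpha$.

Finally, the $m_\alpha$ are fixed polynomials in these bounded quantities, so they inherit the error bound. ∎

### 2.3 Key recovery

At a zero the state has two free coordinates, so $U_2,U_3,U_4$ must satisfy one relation. It turns out to be quadratic, and together with $\kappa$ its coefficients determine the key. Put

$$d=\frac{7b-2\sigma-6}{12},\qquad \psi=(1,\,U_2,\,U_3,\,U_2^2,\,U_2U_3,\,U_3^2)^{\mathsf T}.$$

**Lemma 3.** *If $d\ne0$, there is a vector $a=(a_1,\dots,a_6)^{\mathsf T}$, depending only on $(\sigma,r,b)$, such that $U_4=a^{\mathsf T}\psi$ at every usable zero. Moreover $a_6\ne0$, and the parameters are given successively by*

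$$b=\frac{12(\kappa+1)-20a_5/a_6}{13},\qquad \sigma=2\kappa-2b-1, \tag{8}$$

$$\Delta=\frac{80d}{9b}\Big(\frac{3b^2}{20}-a_2+\frac{ba_3}2\Big),\qquad r=1+\frac{\Delta-(\sigma+1)^2/4}{\sigma}. \tag{9}$$

*Proof.* Substitute $E=6U_2-3Q$ and $P=\Delta-E$ in Lemma 1. The formula for $U_3$ becomes

$$Q=\frac{Y-b\Delta/12}{d},\qquad Y=U_3+\frac b2U_2.$$

The formula for $U_4$ becomes

$$U_4=\frac3{10}U_2^2+\frac{27}{20}U_2Q-\frac34Q^2+\frac{3b^2}{20}U_2+\gamma Q-\frac{b^2\Delta}{40},$$

where $\gamma=(b-2)(b-\sigma-1)/8-(3b^2+\Delta)/40$. Eliminating $Q$ gives

$$U_4=\frac3{10}U_2^2+\frac{27}{20d}U_2Y-\frac3{4d^2}Y^2+\Big(\frac{3b^2}{20}-\frac{9b\Delta}{80d}\Big)U_2+a_3Y+a_1,$$

with constants $a_1$ and $a_3$. Expanding $Y$ shows that

$$a_6=-\frac3{4d^2},\qquad \frac{a_5}{a_6}=b-\frac{9d}5,\qquad a_2-\frac{ba_3}2=\frac{3b^2}{20}-\frac{9b\Delta}{80d}.$$

Since $12d=11b-4\kappa-4$, the second identity gives (8). The third identity and (4) give (9). ∎

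For the values $\sigma=16$, $b=4$ used in [5], one has $\kappa=12.5$, $d=-5/6$, $a_5=-5.94$ and $a_6=-1.08$. Formula (8) returns $b=(162-110)/13=4$.

The vector $a$ is found by linear regression. This requires that the points $(P,Q)$ do not concentrate on a single conic, in the sense that

$$\int u(0)^4\,\psi\psi^{\mathsf T}d\nu\ \succeq\ \lambda I,\qquad\lambda>0. \tag{N}$$

In particular, (N) implies $C(0)\ge\lambda$. Lemma 4 below proves (N) for chaotic orbits with constant $b$.

**Theorem 2.** *Let $g$ be decorrelating and $0<\eta<1/2$. Suppose the attacker has $K$ usable zeros, selected independently of $g$, with a common value of $b$. Assume $d\ne0$ and (N). Then, with $O(K)$ ciphertext samples and arithmetic operations, he obtains $(\sigma,r,b)$ with error $O(K^{-1/2+\eta})$ and success probability $1-O(K^{-\eta})$.*

*Proof.* Choose an integer $n\ge12/\eta$ and put $\varepsilon=K^{-1/2+\eta/2}$. The grid of Lemma 2 has a fixed number of points. By (7) and Chebyshev's inequality, the hypotheses of that lemma hold with probability $1-O(K^{-\eta})$. Its error is then $O(\varepsilon^{1-12/n})=O(K^{-1/2+\eta})$.

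Each entry of $\langle\psi\psi^{\mathsf T}\rangle$ and $\langle\psi U_4\rangle$ is the average of a product of at most four $U_j$, with total index at most 12. It is therefore one of the $m_\alpha$. By Lemma 3,

$$\langle\psi\psi^{\mathsf T}\rangle\,a=\langle\psi U_4\rangle.$$

By (N) and $C(0)=O(1)$, this matrix has a bounded inverse. So $a$ is obtained with the same order of error. Formulas (8) and (9) are smooth near the true $(\kappa,a)$, which completes the proof. ∎

The condition $d=0$ can hold for at most one of the two symbols. Once $\sigma$ is known, the other value of $b$ follows from its own $\kappa$, for which Lemma 2 needs only $C(0)\ge\lambda$. Thus the whole key is recovered.

The zeros may come from many different bits, so the bits need not be long. Known plaintext sorts them by symbol. If $g$ is differentiable and nonzero at the switching times, Theorem 1(a) does so, and the attack is ciphertext-only. Approximate sorting, for instance by Theorem 1(b), is also tolerated. The summands in (5) are bounded, so a fraction $\varepsilon$ of wrongly sorted zeros changes $Z$ by $O(\varepsilon)$.

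### 2.4 Arbitrary modulating signals

So far the averaging has come from the randomness of $g$. The chaos of the transmitter can provide it instead, and then $g$ may be any fixed function.

Let $b$ be constant, as during a long run of one symbol, with $b<2\sigma$ and $d\ne0$. Let $\phi_t$ be the flow of (1). Call an ergodic invariant probability measure $\mu$ *chaotic* if it has positive entropy and gives positive mass to both $\{x_1>0\}$ and $\{x_1<0\}$. Such a measure has compact support. Integrating (3) from $-\infty$ shows that $x_3>0$ on almost every orbit.

For a subset $B$ of the plane $x_1=0$, let $\nu(B)$ be the expected number of visits to $B$ per unit time. The measure $\nu$ is finite because the zeros are separated. It is nonzero because typical orbits visit both half-spaces.

**Lemma 4.** *If $\mu$ is chaotic, then $\nu$ satisfies (N) for some $\lambda>0$.*

*Proof.* Otherwise a nonzero polynomial of degree at most two in $(U_2,U_3)$ vanishes $\nu$-almost everywhere. The map $(P,Q)\mapsto(U_2,U_3)$ is affine with determinant $-d/6\ne0$, and $(P,Q)=(\sigma x_3,\sigma x_2^2/x_3)$. Hence $\nu$ is carried by an algebraic curve in the plane $x_1=0$.

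This curve has finitely many singular points. Also $\nu$ has no atoms, since an atom would make $\mu$ periodic. Choose a regular point of the curve in the support of $\nu$ with $x_2\ne0$. A small flow box around it has positive $\mu$-measure. Inside the box, $\mu$ is carried by the smooth surface $\mathcal S$ obtained by flowing the curve.

Take $t>0$ for which $\phi_t$ is ergodic. Two standard results apply to $\phi_t$ and its inverse, after modifying the vector field far from the support of $\mu$ to obtain a flow on a compact manifold.

* By Ruelle's inequality [17], entropy is at most the sum of the positive Lyapunov exponents. So there is one positive exponent and one negative exponent, besides the zero exponent of the flow direction.
* By the Ledrappier–Young formula [18], the entropy equals the positive exponent times the dimension of the conditional measures on unstable curves. The same holds for the inverse map and stable curves.

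Both families of conditional measures therefore have positive dimension and no atoms. Consequently, for almost every point $p$ of the box, both the stable and the unstable curve through $p$ meet $\mathcal S$ in sets accumulating at $p$. The stable, unstable and flow directions at $p$ are then all tangent to $\mathcal S$. They span $\mathbb R^3$, which is a contradiction. ∎

By the ergodic theorem, (N) then holds for the first $K$ zeros of $\mu$-almost every orbit, for all large $K$, with a fixed $\lambda$.

**Theorem 3.** *Let $\mu$ be chaotic and exponentially mixing, meaning that for some $c>0$ and all Lipschitz $f$,*

$$\operatorname{Cov}_\mu(f,f\circ\phi_t)=O\big(e^{-ct}\|f\|_{\rm Lip}^2\big),\qquad t\ge0,$$

*where the norm includes the supremum of $|f|$. Let the initial state have law $\mu$. Let $g$ be any fixed measurable function with*

$$|g|\le g_+,\qquad \int_t^{t+1}\log|g|\ge-c_0\quad\text{for all }t.$$

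*Then, for $0<\eta<1/2$, the ciphertext on $[0,T]$ yields $(\sigma,r,b)$ with error $O(T^{-1/2+\eta})$ and success probability $1-O(T^{-\eta/2})$. The procedure and the constants are the same for all such $g$.*

*Proof.* Choose an integer $n\ge12/\eta$, and put $\varepsilon=T^{-1/2+\eta/2}$ and $\rho=\varepsilon^{1/n}$. Let $\chi$ be a smooth function supported in $[0,1]$, with integral 1 and vanishing moments of orders $1,\dots,n-1$. Write $\chi_\rho(h)=\chi(h/\rho)/\rho$. On the grid of Lemma 2, the attacker now computes

$$Z(\boldsymbol\tau)=\frac1T\sum_{0\le t_k\le T-1}\int\chi_\rho(h)\prod_{j=1}^4\frac{|s(t_k+h+\tau_j)|}{h+\tau_j}\,dh.$$

Substituting $t=t_k+h$ gives

$$Z(\boldsymbol\tau)=\frac1T\int_0^TH_{\boldsymbol\tau}(t)\,\Phi(\mathbf x(t))\,dt+O(1/T), \tag{10}$$

where

$$\Phi(p)=\sum_{h:\ x_1(\phi_{-h}p)=0}\chi_\rho(h)\prod_{j=1}^4\frac{w(\phi_{\tau_j}p)}{h+\tau_j}.$$

The absolute values can be dropped because, on typical orbits, the four factors have the same sign. For large $T$ the sum has at most one nonzero term.

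We claim that $\|\Phi\|_{\rm Lip}=O(\rho^{-2})$ on a ball containing the support of $\mu$. Let $R>0$ be the distance from $p$ to the $x_3$-axis. The first two equations of (1) are linear and homogeneous in $(x_1,x_2)$. Hence $|(x_1,x_2)|$ stays comparable to $R$ over bounded times, and $\dot w=O(R)$.

At a zero of $x_1$, the speed $|\dot x_1|=\sigma|x_2|$ is comparable to $R$. The implicit function theorem then gives $\nabla_ph=O(1/R)$. Each of the four factors is the mean of $\dot w$ over $[-h,\tau_j]$, so it is $O(R)$ and has bounded derivatives in $p$ and $h$. Therefore

$$\Phi=O(\rho^{-1}R^4),\qquad \nabla\Phi=O(\rho^{-2}R^2).$$

Extending $\Phi$ by zero on the axis proves the claim.

Since $H_{\boldsymbol\tau}$ is deterministic and bounded, exponential mixing shows that the time average in (10) has variance $O(\rho^{-4}/T)$. Its mean is $G(\boldsymbol\tau)\int\Phi\,d\mu$, where

$$G(\boldsymbol\tau)=\frac1T\int_0^TH_{\boldsymbol\tau}(t)\,dt.$$

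By the definition of $\nu$ and the vanishing moments of $\chi$,

$$\int\Phi\,d\mu=\int\chi_\rho(h)\,C(\boldsymbol\tau+h\mathbf 1)\,dh=C(\boldsymbol\tau)+O(\rho^n).$$

Moreover $G(\boldsymbol\tau+h\mathbf 1)=G(\boldsymbol\tau)+O(1/T)$, and Jensen's inequality bounds $G$ below. By Chebyshev's inequality, the hypotheses of Lemma 2 hold except with probability

$$O\big(\rho^{-4}T^{-1}\varepsilon^{-2}\big)=O(T^{-\eta+2/n})=O(T^{-\eta/2}).$$

Lemma 4 supplies (N), and the proof ends as that of Theorem 2. ∎

**Corollary.** *For every $(\sigma,r,b)$ in a neighbourhood of $(10,28,8/3)$, Theorem 3 applies to the physical measure of the Lorenz attractor. In particular, the key is recovered for every measurable $g$ with $0<g_-\le|g|\le g_+$.*

*Proof.* In such a neighbourhood $b<2\sigma$, and $d$ is close to $-11/18$. By Tucker [19], the flow has a robust singular-hyperbolic attractor containing the origin. By [20], its physical measure is ergodic, is supported on the whole attractor, and has entropy equal to its positive Lyapunov exponent. The attractor contains both unstable branches of the origin, so this measure is chaotic in the above sense. Exponential mixing for Hölder observables, throughout a neighbourhood of the classical equations, is Theorem 1.1 of [21]. ∎

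The modulation in Theorem 3 may be designed with full knowledge of the key and of the attack. It must only be chosen independently of the initial state.

## 3 Conclusion

The weakness of the scheme of [4] goes beyond the periodicity exploited in [5–8]. A nonvanishing multiplicative modulation preserves the zeros of the carrier, and the Lorenz equations fix the logarithmic slope of the carrier amplitude at those zeros. This suffices to remove the modulation from the ciphertext statistics and to compute the key. Replacing the sinusoid by a chaotic signal or a mixing one-time pad does not repair the scheme.

The results have limits. They concern chaotic switching over a noise-free channel and, unlike the attack of [5], use the form of the transmitter equations. Condition (N) is proved for constant $b$ and assumed for switched orbits. The mixing hypothesis of Theorem 3 is verified near the classical parameters only. The key estimator takes derivatives up to order twelve, so its constants may be very large, and no numerical performance is claimed.
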